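\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\addtocounter{section}{-1}

\begin{document}

\title[Non-symplectic autoequivalences of $K3$ surfaces]{K3 surfaces with non-symplectic autoequivalences of prime order}
\author{Claude}
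\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, by their invariant lattices, the non-symplectic autoequivalences of prime order of twisted $K3$ surfaces which fix a stability condition. Besides the $117$ types given by automorphisms there are exactly $19$ others, of orders $2$, $3$ and $5$. We give geometric models and compute the Hochschild homology, which replaces the cohomology of the fixed locus. The new involutions make Nikulin's list symmetric. As a result each of the $75$ Borcea--Voisin threefolds, including the twelve without a partner in Nikulin's list, has a Calabi--Yau category with the mirror Hodge numbers.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{twisted $K3$ surface} is a complex projective $K3$ surface $X$ together with a class $\alpha\in\Br(X)$, possibly zero. We write $\cD=D^b(X,\alpha)$ for the derived category of twisted coherent sheaves, $\tH$ for the Mukai lattice with its Hodge structure, $N\subset\tH$ for the lattice of integral $(1,1)$-classes and $\Stab^\dagger$ for the distinguished component of the space of stability conditions.

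An autoequivalence $\Phi$ of $\cD$ is \emph{non-symplectic} if it acts non-trivially on $\tH^{2,0}$. We call it \emph{tame} if it fixes a point of $\Stab^\dagger$. Automorphisms of finite order are tame. By Smith theory, an autoequivalence of prime order is tame whenever it preserves $\Stab^\dagger$ and this space is contractible. Both conditions are expected in general, and they hold for untwisted surfaces of Picard number one \cite{BB}.

Non-symplectic automorphisms of prime order $p$ were classified by Nikulin \cite{N2} for $p=2$, in \cite{AS,Ta} for $p=3$, and by Artebani, Sarti and Taki \cite{AST} in general. There are $117$ invariant lattices, which we call \emph{classical}, and each determines the topology of the fixed locus. For $p=2$ there are $75$, labelled by triples $(r,a,\delta)$. Borcea \cite{Bo} and Voisin \cite{V2} attached a Calabi--Yau threefold to each triple and found that $r\mapsto 20-r$ exchanges the Hodge numbers. For twelve triples, however, the reflected triple does not come from an automorphism.

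Here we extend the classification to autoequivalences. Let $S(\Phi)\subset\tH$ be the invariant lattice. We say that $\Phi$ is \emph{general} if $S(\Phi)=N$, and \emph{standard} if its kernel is a twisted line bundle on the graph of an automorphism. Autoequivalences are \emph{conjugate} if they correspond under an equivalence of the two categories. The Hochschild homology $\HH_*(\Phi)$ is recalled in Section \ref{sfix}; for an automorphism it is the Hodge cohomology of the fixed locus.

\begin{thm}\label{main}
A lattice is isometric to $S(\Phi)$ for a tame non-symplectic autoequivalence $\Phi$ of prime order $p$ of a twisted $K3$ surface if and only if it is $U\oplus S_0$, with $S_0$ classical for $p$, or it is listed for $p$ in Table \ref{tab}. Moreover:
\begin{enumerate}[a)]
\item If $S(\Phi)\cong U\oplus S_0$, then $\Phi$ is conjugate to an automorphism of an untwisted $K3$ surface. This is always the case if $p\geq7$.
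\item If $S(\Phi)$ is one of the $17$ indefinite lattices of the table and $\Phi$ is general, then $\Phi$ is conjugate to a standard autoequivalence of a $K3$ surface with a non-zero Brauer class.
\item If $S(\Phi)$ is one of the two definite lattices, then $\Phi$ is not conjugate to a standard autoequivalence.
\end{enumerate}
Let $S(\Phi)$ have rank $r+2$ and determinant $\pm p^a$, and put $m=(22-r)/(p-1)$. In cases a) and b), unless $\Phi$ is conjugate to an Enriques involution,
\begin{equation}\label{hh}
\dim\HH_0(\Phi)=r+2-a,\qquad \dim\HH_{\pm1}(\Phi)=\frac{m-a}{2},
\end{equation}
and the other groups vanish.
\end{thm}

\begin{table}[h]
\begin{tabular}{c|l|c|c|c}
$p$ & $S(\Phi)$ & $r$ & $a$ & $\delta$\\ \hline
$2$ & $\langle2\rangle^2\oplus\langle-2\rangle^r$ & $0,\dots,10$ & $r+2$ & $1$\\
$2$ & $U(2)^2$ & $2$ & $4$ & $0$\\
$2$ & $U(2)^2\oplus D_4$ & $6$ & $6$ & $0$\\
$2$ & $U(2)^2\oplus E_8(2)$ & $10$ & $12$ & $0$\\ \hline
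$3$ & $A_2(-1)$ & $0$ & $1$ &\\
$3$ & $U(3)^2\oplus A_2^j$, \ $j=0,1,2$ & $2+2j$ & $4+j$ &\\ \hline
$5$ & $U(5)\oplus H_5$ & $2$ & $3$ &
\end{tabular}
\medskip
\caption{The $19$ types which do not come from automorphisms}\label{tab}
\end{table}

The $89$ types of order two are permuted by $r\mapsto20-r$. This has the following consequence (see Theorem \ref{mirror}).

\begin{thm}\label{main2}
For each of the $75$ Borcea--Voisin threefolds $W$, the Borcea--Voisin construction applied to a suitable autoequivalence of order two gives a three-dimensional Calabi--Yau category $\cW$ with
$$h^{1,1}(\cW)=h^{2,1}(W),\qquad h^{2,1}(\cW)=h^{1,1}(W).$$
\end{thm}

This is a statement about Hodge numbers; we do not prove homological mirror symmetry. Nor do we remove the tameness hypothesis, or prove (\ref{hh}) for all members of the new families.

Tame symplectic autoequivalences were classified by Huybrechts \cite{Hu}, whose lifting argument we use in Lemma \ref{lift}. Finite groups of autoequivalences for Picard number one are treated in \cite{FL}, and prime order isometries of unimodular lattices in \cite{BC}. The idea of using an invariant isotropic Mukai vector to recognize an automorphism of a surface, possibly twisted, appears in \cite{MW,CKKM,BO1}. The two definite types are modelled on the cyclic covers of Kuznetsov and Perry \cite{KP}. For the triple $(18,4,0)$, a mirror with discrete torsion was found by Vafa and Witten \cite{VW}.

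Section 1 determines the lattices. Section 2 constructs the autoequivalences and their geometric models, and Section 3 proves (\ref{hh}). Sections 4 and 5 treat $p=2$ and odd $p$, and finish the proof of Theorem \ref{main}. Section 6 is about mirror symmetry.

\section{Lattices}
Lattices are even unless otherwise stated. Root lattices are negative definite, $U$ is the hyperbolic plane and $H_5$ has Gram matrix $\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$. A lattice $S$ is \emph{$p$-elementary} if $S^*/S\cong(\Z/p)^a$. For $p=2$ we put $\delta=0$ if all squares in $S^*$ are integers, and $\delta=1$ otherwise. We use the following facts (\cite[1.13.5, 3.6.2]{N1}, \cite[Ch.~15]{CS}); the last two are elementary.
\begin{enumerate}[(L1)]
\item An indefinite $p$-elementary lattice of rank at least $a+3$ contains $U$.
\item An indefinite $p$-elementary lattice of rank at least $3$ is determined by its signature $(t_+,t_-)$, by $a$ and, if $p=2$, by $\delta$. For $p=2$ the discriminant form is determined by $a$, $\delta$ and $t_+-t_-\bmod 8$, and $\delta=0$ implies $4\mid t_+-t_-$.
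\item If $a$ equals the rank of $S$, then $S(1/p)$ is an integral unimodular lattice. It is even exactly when $p$ is odd or $\delta=0$.
\item If $v\in S$ is primitive and isotropic and $(v,S)=d\Z$, then $|\det S|=d^2|\det(v^\perp/\Z v)|$. If $d=1$, then $v$ lies in a copy of $U$. If $S$ is $p$-elementary, then $d\in\{1,p\}$.
\end{enumerate}

Let $L$ be the $K3$ lattice and $\Lambda=\Z\oplus L\oplus\Z$ the unimodular lattice of signature $(4,20)$ with form $(t,x,s)^2=x^2-2ts$. For $\ell\in L\otimes\Q$ put
$$e^\ell(t,x,s)=(t,\ x+t\ell,\ s+x\cdot\ell+t\ell^2/2).$$
The isometries of $\Lambda$ fixing $(0,0,1)$ are the $e^\ell\circ h$ with $\ell\in L$ and $h\in \mathrm O(L)$.

An isometry $g$ of $\Lambda$ of prime order $p$ will be called \emph{admissible} if its invariant lattice $S$ has signature $(2,r)$ for some $r\geq0$. Then $T=S^\perp$ is a torsion free $\Z[\zeta_p]$-module of rank $m=(22-r)/(p-1)\geq1$. In particular $p\leq23$.

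\begin{lemma}\label{parity}
The lattice $S$ is $p$-elementary, $m-a$ is even and non-negative, and $[T:(1-g)\Lambda]=p^{m-a}$.
\end{lemma}
\begin{proof}
The projection of $\Lambda$ to $T\otimes\Q$ is $T^*$, so $(1-g)T^*=(1-g)\Lambda\subset T$. Hence $S^*/S\cong T^*/T$ embeds in $T/(1-g)T\cong(\Z/p)^m$, with cokernel $T/(1-g)\Lambda$. It remains to check the parity. If $p=2$, the form on $T/2T$ is alternating with radical of dimension $a$. If $p$ is odd, the form $((g-g^{-1})x,y)$ on $T$ is alternating with determinant $\pm p^{a+m}$, and this must be a square.
\end{proof}

\begin{pro}\label{lat}
Let $p\leq 19$. The invariant lattices of admissible isometries of order $p$ which do not contain $U$ are exactly those of Table \ref{tab}.
\end{pro}
\begin{proof}
Assume that $S$ does not contain $U$. By (L1) and Lemma \ref{parity},
$$r\leq a\leq\min(r+2,m),\qquad a\equiv m\pmod 2.$$
In particular $r\leq22/p$.

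Let $p$ be odd. Since $p-1$ divides $22-r$, the possible $(p;r,a)$ are
$$(3;0,1),\ (3;2,2),\ (3;2,4),\ (3;4,5),\ (3;6,6),\ (3;6,8),\ (5;2,3),\ (11;2,2).$$
If $(r,a)=(2,2)$, then $S\cong U\oplus U(p)$ by (L2). The case $(3;6,8)$ is excluded by (L3), as no even unimodular lattice has signature $(2,6)$. The first case gives $A_2(-1)$, and the other four give the lattices of the table by (L2).

Let $p=2$, so that $a=r$ or $a=r+2$. If $a=r+2$, then $r\leq10$ and $S(1/2)$ is unimodular. If it is odd we get the first row. If it is even, then $r=2$ or $10$ and we get the second or the fourth row. If $a=r$, then $1\leq r\leq11$. For $\delta=1$, (L2) gives $S\cong U\oplus\langle2\rangle\oplus\langle-2\rangle^{r-1}$. For $\delta=0$ we have $r=2$, $10$ or $6$, and $S$ is $U\oplus U(2)$, $U\oplus U(2)\oplus E_8(2)$ or the lattice of the third row.

No lattice of the table is of the form $U\oplus S_0$. Indeed, either $a>r$, or $a=r=6$ and $S_0(1/p)$ would be even unimodular of signature $(1,5)$.

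We now show that all the lattices occur. For $p=2$ it is enough to embed $S$ primitively in $\Lambda$. For the twelve lattices with $r\leq9$, the triple $(20-r,a,\delta)$ is one of
\begin{equation}\label{twelve}
(11+k,11-k,1)\ \ (0\leq k\leq9),\qquad(18,4,0),\qquad(14,6,0).
\end{equation}
These are in Nikulin's list \cite[Figure 1]{AST}, and $S$ is the orthogonal complement in $L$ of the corresponding classical lattice. If $r=10$, the discriminant form of $S$ is isomorphic to its negative by (L2), so two copies of $S$ glue to $\Lambda$.

Let $p$ be odd and $r>0$. Let $S_0$ be $U(3)\oplus A_2^j$ or $H_5$. This lattice is classical, with invariants $(m,a_0)=(10-j,2+j)$ or $(5,1)$. Let $h\in\mathrm O(L)$ be the corresponding isometry. Since $m>a_0$, Lemma \ref{parity} gives $\ell\in S_0^\perp\subset L$ with $\ell\notin(1-h)L$. Put $g=e^\ell\circ h$. Writing $\ell=(1-h)B$ with $B$ rational, we have $g=e^Bhe^{-B}$. So $g$ is admissible of order $p$, with the same $r$ as $h$. If $(t,x,s)$ is invariant, then $t\ell=(1-h)x$, so $t\neq1$. Thus $v=(0,0,1)$ has $(v,S)=p\Z$, and $v^\perp/\Z v=S_0$ inside $S$. By (L4) we get $a=a_0+2$, and $S\cong U(p)\oplus S_0$ by (L2). The lattice $A_2(-1)$ is realized in Example \ref{cubic}.
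\end{proof}

\section{Non-symplectic autoequivalences on $K3$'s}
We first recall what we need on twisted surfaces \cite{HS} and stability conditions \cite{Br}, \cite[\S3.1]{HMS}. If $B\in H^2(X,\Q)$ lifts $\alpha$, then $\tH$ is the lattice $\Lambda$ with period $e^B(0,\omega_X,0)$. The class $\alpha$ is determined by $B$ modulo $H^2(X,\Z)+\NS(X)\otimes\Q$, and conversely. In particular $\alpha=0$ if and only if $N$ contains a vector $(1,x,s)$. The class of a point is $(0,0,1)$. Equivalences induce Hodge isometries. An autoequivalence is standard if and only if it permutes the sheaves $\cO_x$.

The central charge defines an equivariant local homeomorphism $\Stab^\dagger\to N\otimes\C$. The space $\Stab^\dagger$ contains stability conditions for which all $\cO_x$ are stable of phase one, and these are determined by their central charges. So a standard autoequivalence acting trivially on $N$ is tame.

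\begin{thm}[{\cite[\S\S6--7]{BM}}]\label{bm}
Let $v\in N$ be primitive and isotropic. Let $\tau\in\Stab^\dagger$ have central charge $Z$ with $Z(v)\neq0$, and assume that all $\tau$-semistable objects of class $v$ are stable. Then those of a fixed phase are parametrized by a projective $K3$ surface $Y$, and they are the images of the sheaves $\cO_y$ under an equivalence $D^b(Y,\beta)\to\cD$, for some $\beta\in\Br(Y)$.
\end{thm}

In \cite{BM} the condition $\tau$ is taken off the walls for $v$. Under our hypothesis a small perturbation of $\tau$ does not change the stable objects of class $v$.

\begin{lemma}\label{adm}
A tame non-symplectic autoequivalence $\Phi$ of prime order $p$ acts on $\tH$ by an admissible isometry, $S(\Phi)\subset N$, and $p\leq19$.
\end{lemma}
\begin{proof}
The period is an eigenvector with eigenvalue different from $1$, so it is orthogonal to $S(\Phi)$. Hence $S(\Phi)$ lies in $N$, which has signature $(2,\rho(X))$. The real and imaginary parts of an invariant central charge span a positive plane in $S(\Phi)\otimes\R$. So the isometry is admissible. If $p=23$, then $r=0$ and $S(\Phi)^\perp\otimes\Q$ is an irreducible representation. Then $N=S(\Phi)$ is definite, although it contains the class of a point.
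\end{proof}

\begin{thm}\label{geo}
Let $\Phi$ be tame, non-symplectic and of prime order $p$.
\begin{enumerate}[a)]
\item If $S(\Phi)$ contains $U$, then $\Phi$ is conjugate to $\sigma^*$, where $\sigma$ is a non-symplectic automorphism of order $p$ of a $K3$ surface $Y$. In particular $S(\Phi)\cong U\oplus H^2(Y,\Z)^\sigma$.
\item If $\Phi$ is general, it is conjugate to a standard autoequivalence of some $D^b(Y,\beta)$. Any primitive isotropic $v\in S(\Phi)$ can be taken as the class of a point of $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $S=S(\Phi)$. Let $v\in S$ be primitive and isotropic. In case a) we choose it together with $w\in S$ such that $(v,w)=1$. Near a fixed point of $\Phi$, every stability condition with central charge in $S\otimes\C$ is fixed. We may therefore choose a fixed $\tau$ whose central charge $Z$ is very general in $S\otimes\C$. Then $Z(v)\neq0$, and for $x\in N$ the ratio $Z(x)/Z(v)$ is real only if the projection of $x$ to $S\otimes\Q$ is a multiple of $v$.

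Consider a $\tau$-semistable object of class $v$, and let $x_1,\dots,x_k$ be the classes of its stable factors. Their projections are $\lambda_iv$, with $\lambda_i>0$ and $\sum\lambda_i=1$. The $\lambda_i$ are integers: in case a) because $\lambda_i=(x_i,w)$, and in case b) because $x_i=\lambda_iv$ and $v$ is primitive. So $k=1$ and Theorem \ref{bm} applies.

Since $\Phi$ fixes $\tau$ and $v$, it permutes the stable objects of class $v$ and given phase. Its conjugate on $D^b(Y,\beta)$ permutes the $\cO_y$, so it is standard. This proves b).

In case a) the vector $-w$ becomes an invariant algebraic class $(1,x,s)$ on $Y$. Hence $\beta=0$ and $\Phi=M\otimes\sigma^*(-)$ for a line bundle $M$. After conjugating by a line bundle we may assume $x=0$. The invariance of $(1,0,s)$ then gives $c_1(M)=0$, so $\Phi=\sigma^*$.
\end{proof}

We now turn to existence.

\begin{pro}\label{exist}
Let $g$ be an admissible isometry whose invariant lattice $S$ contains a non-zero isotropic vector. Then $g$ is induced by a general, tame, non-symplectic autoequivalence of order $p$ of a twisted $K3$ surface.
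\end{pro}
\begin{proof}
The lattice $T$ has signature $(2,20-r)$, so $g$ preserves a positive plane in $T\otimes\R$. It acts there by a rotation of order $p$. Take a very general $\omega$ in the corresponding eigenspace of $T\otimes\C$, subject to $\omega^2=0$ and $(\omega,\bar\omega)>0$. Then $\omega^\perp\cap\Lambda=S$.

Choose coordinates on $\Lambda$ so that $v=(0,0,1)\in S$. Write $g=e^\ell\circ h$ and $\omega=(0,\omega_0,\lambda)$. By the surjectivity of the period map, $\omega_0$ is the period of a $K3$ surface $X$. Take $(t,x,s)\in S$ with $t\neq0$ and put $B=x/t$. Then $\lambda=B\cdot\omega_0$. So $\Lambda$ with period $\omega$ is the Mukai lattice of $(X,\alpha)$, where $\alpha$ is the class of $B$. The space $\NS(X)\otimes\Q=(v^\perp\cap S)\otimes\Q/\Q v$ is hyperbolic and $h$ is the identity on it. So $X$ is projective, and $h=\sigma^*$ for an automorphism $\sigma$ by the Torelli theorem.

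Since $\omega$ is an eigenvector of $g$, the class $\ell+hB-B$ is orthogonal to $\omega_0$. Hence $\sigma^*\alpha=\alpha$, and pull-back by $\sigma$ defines a standard autoequivalence of $D^b(X,\alpha)$. It acts on $\Lambda$ as $e^{\ell'}\circ g$ with $\ell'\in L$. Both this action and $g$ are Hodge isometries, so $\ell'\in\NS(X)$. Composing with a line bundle we obtain a standard $\Phi$ which acts as $g$. Now $\Phi^p$ is standard and lies over the identity of $X$, so it is the tensor product with a line bundle. It acts trivially on $\Lambda$, so $\Phi^p\cong\id$. Finally $\Phi$ is tame because it is standard and trivial on $N$.
\end{proof}

For the definite lattices we use the argument of \cite{Hu}.

\begin{lemma}\label{lift}
Let $X$ be a projective $K3$ surface and $g$ an admissible Hodge isometry of its Mukai lattice which is non-trivial on $\tH^{2,0}$. If $N\cap T$ contains no vector of square $-2$, then $g$ is induced by a tame autoequivalence of $D^b(X)$ of order $p$.
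\end{lemma}
\begin{proof}
Consider the vectors of $N\otimes\C$ whose real and imaginary parts span a positive plane orthogonal to no $(-2)$-vector. By \cite[Theorem 1.1]{Br}, $\Stab^\dagger$ is a Galois covering of one of the two components $P_0^+$ of this set. Its group consists of the autoequivalences which preserve $\Stab^\dagger$ and act trivially on $\tH$. By hypothesis $P_0^+$ contains some $Z\in S\otimes\C$.

The isometry $g$ fixes a positive plane in $N\otimes\R$ and rotates the period plane, so it preserves the orientation of the positive directions. It is therefore induced by an autoequivalence $\Phi$ preserving $\Stab^\dagger$ \cite{Ha}. After composing with a covering transformation, $\Phi$ fixes a point over $Z$. Then $\Phi^p$ is a covering transformation with a fixed point, hence the identity.
\end{proof}

\section{The fixed locus}\label{sfix}
Let $P$ be the kernel of an autoequivalence $\Phi$ of $D^b(X,\alpha)$. Its derived restriction to the diagonal is untwisted, and we put
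$$\HH_i(\Phi)=H^{-i}(X,\mathbf L\Delta^*P).$$
This is the categorical trace of $\Phi$, so it depends only on the conjugacy class.

Let $\Phi$ be standard and of order $p$, over an automorphism $\sigma\neq\id$. The graph of $\sigma$ meets the diagonal cleanly along $X^\sigma$, with excess bundle the tangent bundle of $X^\sigma$. The restriction of $P$ to $X^\sigma$ is a line bundle $\cL$, and $\cL^p\cong\cO$ because $\Phi^p\cong\id$. The homology sheaves of $\mathbf L\Delta^*P$ are $\Omega^j_{X^\sigma}\otimes\cL$. Since $\dim X^\sigma\leq1$, the hypercohomology spectral sequence degenerates:
\begin{equation}\label{hkr}
\HH_i(\Phi)\cong\bigoplus_{j-q=i}H^q(X^\sigma,\Omega^j\otimes\cL).
\end{equation}

\begin{lemma}\label{action}
If $X^\sigma\neq\emptyset$, then $\Phi$ generates an action of $\Z/p$ on $\mathrm{Coh}(X,\alpha)$.
\end{lemma}
\begin{proof}
Choose an isomorphism $\theta:\Phi^p\to\id$. We must show that the isomorphisms $\Phi\theta$ and $\theta\Phi$ from $\Phi^{p+1}$ to $\Phi$ agree. They differ by a constant, so it is enough to compare them on one object. Let $A=\cO_x$ with $x\in X^\sigma$, and choose an isomorphism $u:\Phi A\to A$. Its $p$-fold composite $u_p:\Phi^pA\to A$ is a multiple of $\theta_A$, and $u\circ\Phi u_p=u_p\circ\Phi^pu$. Hence
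$$u\circ\Phi\theta_A=\theta_A\circ\Phi^pu=u\circ\theta_{\Phi A},$$
the second equality by naturality.
\end{proof}

The Brauer class is detected on the fixed curves.

\begin{pro}\label{brauer}
Assume that $X^\sigma$ contains a curve and that $\cL$ is trivial on every fixed curve. Then $\alpha=0$.
\end{pro}
\begin{proof}
Let $\cE_0\neq0$ be a locally free twisted sheaf and $\cE=\bigoplus_{i=0}^{p-1}\Phi^i\cE_0$. By Lemma \ref{action} there is an isomorphism $\varphi:\Phi\cE\to\cE$ whose $p$-fold composite is $\theta_\cE$.

Let $D$ be a fixed curve. After trivializing $\cL|_D$, the map $\varphi|_D$ is an automorphism of $\cE|_D$ whose $p$-th power is a constant. So $\cE|_D$ is a sum of eigenbundles, and the ratios of the eigenvalues are $p$-th roots of unity. Replace $\cE$ by the kernel of its projection onto one eigenbundle. The new sheaf is locally free and preserved by $\varphi$. The chosen eigenvalue is multiplied by the eigenvalue of $\sigma^*$ on the conormal bundle of $D$, which is a primitive $p$-th root of unity, and the others do not change. Repeating this, we may assume that $\varphi$ is a scalar along each fixed curve.

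Now $\sigma$ acts on the Azumaya algebra $\mathcal End(\cE)$, and trivially on its fibres over the fixed curves. Hence the algebra descends to the smooth locus $V$ of $X/\langle\sigma\rangle$, which is the complement of the images of the isolated fixed points. It is enough to show that $\Br(V)=0$, since $\Br(X)$ injects into the Brauer group of any non-empty open subset.

The minimal resolution $\overline V$ of $X/\langle\sigma\rangle$ has irregularity zero. Its plurigenera vanish, because the quotient map ramifies along a curve and $K_X=0$. So $\overline V$ is rational. The singularities are cyclic quotients, so $\overline V\setminus V$ is a disjoint union of chains of smooth rational curves. Consider the residues of a class of $\Br(V)$ along such a chain \cite[\S3]{AM}. On the first curve the residue is a cyclic cover of $\mathbb P^1$ branched over at most one point, so it is trivial. By reciprocity, the residue on the second curve is then unramified where it meets the first, so it is trivial too, and so on. Thus $\Br(V)=\Br(\overline V)=0$.
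\end{proof}

\begin{thm}\label{hhthm}
Let $\Phi$ be tame, non-symplectic and of prime order. Assume that $S(\Phi)$ contains $U$ or that $\Phi$ is general, and that $\Phi$ is not conjugate to an Enriques involution. Then (\ref{hh}) holds, and $\HH_i(\Phi)=0$ for $|i|>1$.
\end{thm}
\begin{proof}
Let $\sigma$ be a non-symplectic automorphism of order $p$ of a $K3$ surface $Y$, with invariants $(r,a_0)$ and $Y^\sigma\neq\emptyset$. By \cite[Lemma 2.3, Corollary 2.9]{AST} the fixed locus has Euler characteristic $r+2-m$ and first Betti number $m-a_0$. So
\begin{equation}\label{ast}
b_0(Y^\sigma)+b_2(Y^\sigma)=r+2-a_0,\qquad b_1(Y^\sigma)=m-a_0.
\end{equation}
With Theorem \ref{geo} a) and (\ref{hkr}), this settles the case $U\subset S(\Phi)$.

Otherwise $\Phi$ is general, and by Theorem \ref{geo} b) we may assume it standard on $D^b(Y,\beta)$, over some $\sigma$. Since $N=S(\Phi)$ contains no $U$, the class $v$ of a point has $(v,N)=p\Z$. So $\beta\neq0$, and $\beta$ has order $p$. The transcendental lattice of $(Y,\beta)$ has index $p$ in that of $Y$, so $|\det\NS(Y)|=p^{a-2}$. The automorphism $\sigma$ is non-symplectic and trivial on $\NS(Y)$. Its invariants are therefore $(r,a-2)$.

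If $Y^\sigma$ is empty, then $p=2$ and $(r,a)=(10,12)$, and all the terms in (\ref{hh}) are zero. The fixed locus is not a pair of elliptic curves, since $(r,a)=(10,10)$ is not in Table \ref{tab}. In the remaining cases, by \cite[Theorem 0.1]{AST}, it consists of points, rational curves and one curve $C$ of genus $(m-a)/2+1\geq1$. The torsion bundle $\cL$ is trivial on the rational curves. So by Proposition \ref{brauer} it is non-trivial on $C$, and
$$h^0(C,\cL)=h^1(C,K_C\otimes\cL)=0,\qquad h^1(C,\cL)=h^0(C,K_C\otimes\cL)=\frac{m-a}2.$$
By (\ref{ast}) the other components contribute $r+2-(a-2)-2=r+2-a$ to $\HH_0(\Phi)$. Now apply (\ref{hkr}).
\end{proof}

\section{Order 2}
\begin{ex}\label{quartic}
Let $(X,H)$ be a quartic surface of Picard number one, let $\mathsf T$ be the spherical twist by $\cO_X$ and let $\mathsf R=\mathsf T\circ(\cO(H)\otimes-)$. By \cite[\S8]{KP}, $\Phi=\mathsf R^2[-1]$ generates an action of $\Z/2$. Its equivariant category is $\mathcal A_F=\langle\cO_F,\cO_F(1)\rangle^\perp$, where $F$ is the double cover of $\mathbb P^3$ branched along $X$. The involution $\Phi$ is tame by \cite{BB} and Smith theory.

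The functor $\mathsf R$ is trivial on the transcendental lattice, and on $N$ it acts by
$$(t,dH,s)\longmapsto(-2t-4d-s,\ (t+d)H,\ -t).$$
Hence $\Phi$ fixes the orthogonal vectors $(1,0,-1)$ and $(1,-H,1)$, both of square $2$. It acts as $-1$ on $(2,-H,2)$ and on the transcendental lattice. So $\Phi$ is non-symplectic and $S(\Phi)\cong\langle2\rangle^2$.

For an action of $\Z/2$ on a dg category $\mathcal C$, generated by $\Psi$, there is a decomposition
\begin{equation}\label{dec}
\HH_*(\mathcal C^{\Z/2})\cong\HH_*(\mathcal C)^{\Psi}\oplus\HH_*(\Psi).
\end{equation}
This is the usual decomposition for crossed products \cite{GJ}, in which each group element acts trivially on its own summand. Since $h^{1,1}(F)=1$ and $h^{2,1}(F)=10$, we have $\dim\HH_0(\mathcal A_F)=2$ and $\dim\HH_{\pm1}(\mathcal A_F)=10$. The action of $\Phi$ on $\HH_*(X)$ is its action on $\tH\otimes\C$ \cite{MS}, so the first summand in (\ref{dec}) is two-dimensional and lies in degree zero. Thus $\HH_0(\Phi)=0$ and $\dim\HH_{\pm1}(\Phi)=10$, and (\ref{hh}) holds for this $\Phi$ too.
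\end{ex}

\begin{thm}\label{o2}
The invariant lattices of tame non-symplectic involutions are exactly the primitive $2$-elementary sublattices of $\Lambda$ of signature $(2,r)$. There are $89$ isometry classes. They are permuted by $S\mapsto S^\perp$, which sends $(r,a,\delta)$ to $(20-r,a,\delta)$.
\end{thm}
\begin{proof}
The condition is necessary by Lemmas \ref{adm} and \ref{parity}. Conversely, such a sublattice is the invariant lattice of an admissible involution. By Proposition \ref{lat} it is isotropic or isometric to $\langle2\rangle^2$, so Proposition \ref{exist} or Example \ref{quartic} applies. By Theorem \ref{geo} a), the lattices containing $U$ come from the $75$ classical ones, and Table \ref{tab} gives $14$ more. Finally $S^\perp$ has signature $(2,20-r)$ and the opposite discriminant form.
\end{proof}

Thus twelve of the new types are the reflections of the triples (\ref{twelve}). The other two, with $(r,a)=(10,12)$, are their own reflections.

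\begin{ex}
Let $\Phi$ be general with $S(\Phi)\cong\langle2\rangle^2\oplus\langle-2\rangle^r$ and $1\leq r\leq9$. Take $v$ in a summand $\langle2\rangle\oplus\langle-2\rangle$. In the proof of Theorem \ref{hhthm}, the involution $\sigma$ has invariants $(r,r)$. Its fixed locus is a single curve $C$ of genus $11-r$, and $\cL$ defines a connected \'etale double cover of $C$. The group $\HH_1(\Phi)=H^0(C,K_C\otimes\cL)$ is the cotangent space of its Prym variety.
\end{ex}

\section{Odd order}
For $p=3$ and $5$ the four indefinite lattices of Table \ref{tab} occur by Propositions \ref{lat} and \ref{exist}. In the general case the underlying automorphism fixes one curve. It has genus $4-j$ if $p=3$ and genus $2$ if $p=5$, and $\cL$ is a point of order $p$ of its Jacobian. One lattice is left.

\begin{ex}\label{cubic}
Let $F\subset\mathbb P^5$ be the Fermat cubic. By \cite{AT}, the topological $K$-theory of its Kuznetsov component is a copy of $\Lambda$ with a Hodge structure of $K3$ type. It contains a canonical algebraic sublattice $A_2(-1)$, whose complement is $H^4_{\rm prim}(F,\Z)$ with the sign of the form reversed.

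Let $g$ be induced by multiplying one coordinate by $\zeta_3$. It is trivial on $A_2(-1)$. It has no invariants on the complement, since the quotient of $F$ is $\mathbb P^4$. So $g$ is admissible with invariant lattice $A_2(-1)$. The complement contains no algebraic vector of square $-2$ by \cite[\S4]{V1}.

The line $H^{3,1}(F)$ is an eigenspace of the diagonal group $\mu_3^6$, so it is defined over $\Q(\zeta_3)$. Hence the transcendental lattice has rank two, and the algebraic part contains $U$ by \cite[1.13.5]{N1}. By the surjectivity of the period map, our Hodge structure is the Mukai lattice of a projective $K3$ surface. Lemma \ref{lift} gives a tame non-symplectic autoequivalence of order three with $S(\Phi)\cong A_2(-1)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{adm}, Theorem \ref{geo} a) and Proposition \ref{lat}, every $S(\Phi)$ is on the stated list. The lattices $U\oplus S_0$ are realized by automorphisms. Those of the table are realized by Proposition \ref{exist} and Examples \ref{quartic} and \ref{cubic}. Statements a) and b) follow from Theorem \ref{geo}; in b) the Brauer class is non-zero because $N$ does not contain $U$. Statement c) holds because a standard autoequivalence fixes the class of a point, which is isotropic. The last assertion is Theorem \ref{hhthm}.
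\end{proof}

\begin{cor}
A twisted $K3$ surface with a tame non-symplectic autoequivalence of prime order $p\geq7$ is derived equivalent to an untwisted one. For $p=13$, $17$, $19$ it is derived equivalent to the elliptic $K3$ surface
$$y^2=x^3+t^5x+t,\qquad y^2=x^3+t^7x+t^2,\qquad y^2=x^3+t^7x+t$$
respectively.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} a) with the uniqueness statement of \cite[\S8]{AST}.
\end{proof}

\section{Mirror symmetry}
Let $\Phi$ be a non-symplectic involution of $D^b(X,\alpha)$ which generates an action of $\Z/2$, and let $E$ be an elliptic curve. The \emph{Borcea--Voisin category} of $\Phi$ is the equivariant category
$$\cW(\Phi)=D^b(X\times E,\alpha)^{\Z/2}$$
for the action of $\Psi=\Phi\boxtimes(-1)^*$. It is smooth and proper. Since $\Psi$ preserves the product of the two volume forms, its Serre functor is the shift by three \cite{BO2}.

If $\alpha=0$ and $\Phi=\sigma^*$, then $\cW(\Phi)\cong D^b(W)$ by \cite{BKR}. Here $W$ is the crepant resolution of $(X\times E)/\langle(\sigma,-1)\rangle$, that is, the Borcea--Voisin threefold. In this case $\HH_{\pm3}\cong\C$, $\HH_{\pm2}=0$ and
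$$h^{1,1}=\tfrac12\dim\HH_0-1,\qquad h^{2,1}=\dim\HH_{\pm1}.$$
For $\cW(\Phi)$ in general we take these two formulas as definitions.

\begin{thm}\label{mirror}
Let $W$ be the Borcea--Voisin threefold of a non-symplectic involution of type $(r,a,\delta)$. There is a tame non-symplectic involution $\Phi$ of type $(20-r,a,\delta)$ which generates an action of $\Z/2$ and such that $\cW=\cW(\Phi)$ has $\HH_{\pm3}\cong\C$, $\HH_{\pm2}=0$ and
$$h^{1,1}(\cW)=h^{2,1}(W),\qquad h^{2,1}(\cW)=h^{1,1}(W).$$
\end{thm}
\begin{proof}
For the Enriques involution $h^{1,1}(W)=h^{2,1}(W)=11$, and we take the involution itself. We exclude this case and put $r'=20-r$. The type $(r',a,\delta)$ occurs by Theorem \ref{o2}, and we choose $\Phi$ as follows.
\begin{itemize}
\item If the type is classical, take an automorphism.
\item If it is not classical and $r'>0$, take a general standard autoequivalence. Here $r'\leq9$, so the underlying involution has fixed points and Lemma \ref{action} gives the action.
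\item If $r'=0$, take Example \ref{quartic}.
\end{itemize}
In each case (\ref{hh}) holds, with $r'$ in place of $r$.

We apply (\ref{dec}) to $\Psi$. The invariant part of $\HH_*(X,\alpha)$ has dimension $r'+2$ and lies in degree $0$. The anti-invariant part has dimensions $1$, $20-r'$, $1$ in degrees $-2$, $0$, $2$. For $\alpha=0$ this follows from \cite{MS}. For a standard $\Phi$ over $\sigma$ it holds because $\HH_*(X,\alpha)\cong\HH_*(X)$ and $\Phi$ has the same eigenvalues there as $\sigma^*$. On $E$, the map $-1$ is trivial on $\HH_0(E)\cong\C^2$ and acts as $-1$ on $\HH_{\pm1}(E)\cong\C$. So the first summand of (\ref{dec}) has dimensions
$$2(r'+2),\qquad 21-r',\qquad 0,\qquad 1$$
in degrees $0$, $\pm1$, $\pm2$, $\pm3$. The map $-1$ has four fixed points, so the second summand is $\HH_*(\Phi)^{\oplus4}$. By (\ref{hh}) it has dimensions $4(r'+2-a)$ and $2(22-r'-a)$ in degrees $0$ and $\pm1$. Therefore
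$$h^{1,1}(\cW)=5+3r'-2a,\qquad h^{2,1}(\cW)=65-3r'-2a.$$
The same computation for the original involution gives the known values $h^{1,1}(W)=5+3r-2a$ and $h^{2,1}(W)=65-3r-2a$. Substituting $r'=20-r$ finishes the proof.
\end{proof}

\begin{rem}
The correspondence also matches the parameter spaces of the surfaces. Let $\Phi$ be general, of the type reflected from that of an involution $\sigma$. Then $N=S(\Phi)$ is isometric to the anti-invariant lattice of $\sigma$. So the space $P_0^+/\mathrm{GL}_2^+(\R)$ of central charges for $\Phi$ is a component of the period domain of $\sigma$ with its $(-2)$-hyperplanes removed. This is the space which uniformizes the moduli space of $\sigma$ in \cite[\S9]{AST}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AT} N.~Addington, R.~Thomas. Hodge theory and derived categories of cubic fourfolds. Duke Math. J. 163 (2014).
\bibitem{AS} M.~Artebani, A.~Sarti. Non-symplectic automorphisms of order 3 on $K3$ surfaces. Math. Ann. 342 (2008).
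\bibitem{AST} M.~Artebani, A.~Sarti, S.~Taki. $K3$ surfaces with non-symplectic automorphisms of prime order. With an appendix by S.~Kond\=o. Math. Z. 268 (2011).
\bibitem{AM} M.~Artin, D.~Mumford. Some elementary examples of unirational varieties which are not rational. Proc. London Math. Soc. 25 (1972).
\bibitem{BB} A.~Bayer, T.~Bridgeland. Derived automorphism groups of $K3$ surfaces of Picard rank 1. Duke Math. J. 166 (2017).
\bibitem{BM} A.~Bayer, E.~Macr\`\i. Projectivity and birational geometry of Bridgeland moduli spaces. J. Amer. Math. Soc. 27 (2014).
\bibitem{BO1} T.~Beckmann, G.~Oberdieck. Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces. Algebr. Geom. 9 (2022).
\bibitem{BO2} T.~Beckmann, G.~Oberdieck. On equivariant derived categories. Eur. J. Math. 9 (2023).
\bibitem{Bo} C.~Borcea. $K3$ surfaces with involution and mirror pairs of Calabi--Yau manifolds. In: Mirror symmetry II, Amer. Math. Soc., 1997.
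\bibitem{BC} S.~Brandhorst, A.~Cattaneo. Prime order isometries of unimodular lattices and automorphisms of IHS manifolds. Int. Math. Res. Not. (2023).
\bibitem{Br} T.~Bridgeland. Stability conditions on $K3$ surfaces. Duke Math. J. 141 (2008).
\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid. The McKay correspondence as an equivalence of derived categories. J. Amer. Math. Soc. 14 (2001).
\bibitem{CKKM} C.~Camere, G.~Kapustka, M.~Kapustka, G.~Mongardi. Verra four-folds, twisted sheaves, and their involutions. Int. Math. Res. Not. (2019).
\bibitem{CS} J.H.~Conway, N.J.A.~Sloane. Sphere packings, lattices and groups. Third edition, Springer, 1999.
\bibitem{FL} Y.-W.~Fan, K.-W.~Lai. Nielsen realization problem for derived automorphisms of generic $K3$ surfaces. Preprint, 2023.
\bibitem{GJ} E.~Getzler, J.D.S.~Jones. The cyclic homology of crossed product algebras. J. Reine Angew. Math. 445 (1993).
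\bibitem{Ha} H.~Hartmann. Cusps of the K\"ahler moduli space and stability conditions on $K3$ surfaces. Math. Ann. 354 (2012).
\bibitem{Hu} D.~Huybrechts. On derived categories of $K3$ surfaces, symplectic automorphisms and the Conway group. Adv. Stud. Pure Math. 69 (2016).
\bibitem{HMS} D.~Huybrechts, E.~Macr\`\i, P.~Stellari. Stability conditions for generic $K3$ categories. Compos. Math. 144 (2008).
\bibitem{HS} D.~Huybrechts, P.~Stellari. Equivalences of twisted $K3$ surfaces. Math. Ann. 332 (2005).
\bibitem{KP} A.~Kuznetsov, A.~Perry. Derived categories of cyclic covers and their branch divisors. Selecta Math. 23 (2017).
\bibitem{MS} E.~Macr\`\i, P.~Stellari. Infinitesimal derived Torelli theorem for $K3$ surfaces. Int. Math. Res. Not. (2009).
\bibitem{MW} G.~Mongardi, M.~Wandel. Induced automorphisms on irreducible symplectic manifolds. J. London Math. Soc. 92 (2015).
\bibitem{N1} V.V.~Nikulin. Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. 14 (1980).
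\bibitem{N2} V.V.~Nikulin. Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections. J. Soviet Math. 22 (1983).
\bibitem{Ta} S.~Taki. Classification of non-symplectic automorphisms of order 3 on $K3$ surfaces. Math. Nachr. 284 (2011).
\bibitem{VW} C.~Vafa, E.~Witten. On orbifolds with discrete torsion. J. Geom. Phys. 15 (1995).
\bibitem{V1} C.~Voisin. Th\'eor\`eme de Torelli pour les cubiques de $\mathbb P^5$. Invent. Math. 86 (1986).
\bibitem{V2} C.~Voisin. Miroirs et involutions sur les surfaces $K3$. Ast\'erisque 218 (1993).
\end{thebibliography}

\end{document}
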